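\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\itshape\roman*.),topsep=0.2em,itemsep=0.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Forms}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\SP}[1]{\langle #1\rangle}
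\DeclareMathOperator{\Tr}{Tr}

\title{Sums of Squares for Trace Inequalities between Lie Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that a homogeneous quadratic expression in Lie polynomials
  has non-negative trace on matrices of all sizes if and only if it is
  a sum of squares of Lie polynomials, modulo the invariance of the
  trace. The degree and the number of variables are arbitrary. In
  degree four it follows that every trace-positive symmetric form with
  vanishing abelianization is a sum of Hermitian squares and
  commutators. This answers a question of Keren and characterizes
  strongly non-negative curvature by a matrix inequality. The test
  matrices are built from line bundles over nilmanifolds. They also
  show that Lie polynomials of equal degree satisfy no non-trivial
  estimates in the Schatten $p$-norm unless $p$ is an even integer.
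\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

Our goal is to determine all homogeneous inequalities between
Hilbert--Schmidt norms of iterated commutators that hold for matrices
of every size. The problem belongs to a circle of questions going back
to Hilbert \cite{hilbert}, who found that non-negative forms in
commuting variables are in general not sums of squares. For
polynomials $f$ in non-commuting symmetric variables $x_1,\dots,x_n$
the answer depends on the notion of positivity. By theorems of Helton
\cite{helton} and McCullough \cite{mccullough}, a polynomial whose
values on symmetric matrices are all positive semidefinite is a sum of
Hermitian squares. If only the traces of these values are required to
be non-negative, then $f$ is called \emph{trace-positive}. The natural
certificate for this weaker property is a decomposition
\begin{equation}
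  \label{eq:Certificate}
  f = \sum_a g_a^* g_a + \sum_b [u_b,v_b]
\end{equation}
into Hermitian squares and commutators. Klep and Schweighofer studied
such decompositions in connection with Connes' embedding problem and
the BMV conjecture \cite{ks:connes,ks:bmv}.

In general the certificate \eqref{eq:Certificate} does not exist. There
are counterexamples of degree six in two variables \cite{ks:connes},
homogeneous ones of degree twelve \cite{ks:bmv}, and inhomogeneous
quartic ones in three variables \cite{quarez}. Approximate certificates
with denominators are given in \cite{ksv}. However, positivity under
all tracial states is undecidable \cite{msz}, and a quartic can be
trace-positive on all matrices and yet have negative trace in a finite
von Neumann algebra, see \cite{wang.zhi} for an explicit example. Exact
results can therefore be expected only for special classes of
polynomials.

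One such class consists of the polynomials that vanish on commuting
tuples, i.e.\ whose \emph{abelianization} is zero. Here the commutative
gap between non-negative forms and sums of squares cannot be seen on
scalars. Keren \cite{keren} recently proved that a symmetric sextic
form in two variables with vanishing abelianization is trace-positive
if and only if it has a decomposition \eqref{eq:Certificate}, and that
it suffices to test $2\times 2$ matrices. His proof describes both
cones explicitly in a space of dimension six. He asks whether an
analogous result holds in more variables, and points out that the
question then concerns quartics \cite[Sect.~8, Question~2]{keren}.

Up to commutators, a symmetric quartic form with vanishing
abelianization is a quadratic expression in the $[x_j,x_k]$. We
consider more generally the \emph{Lie forms}
\begin{equation}
  \label{eq:LieFormIntro}
  F = \sum_{a,b} c_{ab} \SP{\ell_a,\ell_b},
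\end{equation}
where the $\ell_a$ are Lie polynomials and $\SP{\cdot,\cdot}$ stands
for an invariant inner product. These expressions appear in the work of
Drinfeld \cite{drinfeld}. They are the functions in Kontsevich's Lie
version of formal geometry, just as ordinary polynomials and traces of
non-commutative polynomials are the functions in the commutative and
the associative version \cite{kontsevich}. Our main result,
Theorem~\ref{thm:Main}, says that in the Lie version Hilbert's gap
disappears. For $F$ homogeneous of degree $2d$ one has
\begin{equation}
  \label{eq:MainIntro}
  F \geq 0 \text{ on } \uu(N)^n \text{ for all } N
  \quad \Longleftrightarrow \quad
  F = \sum_a \SP{g_a,g_a}
\end{equation}
with Lie polynomials $g_a$ of degree $d$. There is no restriction on
$n$ or $d$, and neither denominators nor perturbations are needed. In
particular, the validity of such an inequality is a single semidefinite
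feasibility problem.

For $d=2$ this answers Keren's question. In any number of variables,
trace-positive symmetric quartic forms with vanishing abelianization
have the certificate \eqref{eq:Certificate}, while $2\times2$ matrices
suffice for the test precisely when $n\leq4$. If the coefficients are
read as a curvature tensor, then positivity on $2\times2$ matrices is
non-negative sectional curvature. Positivity on all matrices turns out
to be the stronger condition of Thorpe \cite{thorpe}, nowadays called
strongly non-negative curvature \cite{bettiol.mendes}.

By duality, the proof of \eqref{eq:MainIntro} amounts to constructing
matrices whose brackets of length $d$ have a prescribed Gram matrix, up
to a small error. Differential operators with this property are easy to
find, namely covariant derivatives on sums of line bundles over a free
nilmanifold. The difficulty is to cut them down to finite size. We do
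this one central torus at a time, which is possible when the bundle is
topologically trivial. All components of its Chern character can be
cancelled at negligible cost except the one in degree four, and this
one is the differential of a Chern--Simons form. For the Schatten
$p$-norm the critical degree is $2p$ instead of four. Thus the same
construction yields a matrix analogue of Ornstein's non-inequality
\cite{ornstein} for every $p$ that is not an even integer.

Two ideas from elsewhere should be mentioned. Replacing a covariant
derivative on a torus by a large matrix, the sum of a diagonal momentum
and a gauge field, is familiar from large $N$ reduction in physics
\cite{gross.kitazawa,taylor}. The principle that only topological
constraints survive once arbitrary multiplicities are allowed appears
in the work of Burago and Ivanov \cite{burago.ivanov} on surfaces with
prescribed distribution of tangent planes. We use no results from these
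papers.

Section~\ref{sec:Preliminaries} collects what we need about Lie forms
and nilmanifolds. In Section~\ref{sec:Models} we introduce models over
nilmanifolds and turn them into matrices.
Section~\ref{sec:Inequalities} contains the proof of
\eqref{eq:MainIntro} and the applications to quartics and to Schatten
norms.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{Trace-Positive Polynomials and Lie Forms}

Fix $n\geq2$ and let $\R\SP{x}$ be the free associative algebra on
$x_1,\dots,x_n$, with the involution $^*$ that reverses words. A
\emph{form} is a homogeneous element, and $f$ is \emph{symmetric} if
$f^*=f$. We write $f\sim g$ if $f-g$ is a sum of commutators. A
polynomial $f$ is \emph{trace-positive} if $\Tr f(X)\geq0$ for every
$n$-tuple $X$ of real symmetric matrices of equal size. Traces are not
normalized, and $\|Y\|_p^p=\Tr|Y|^p$.

The Lie subalgebra $\ff=\bigoplus_{k\geq1}\ff_k$ of $\R\SP{x}$
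generated by the $x_j$ is the free Lie algebra, graded by degree. One
has $a^*=(-1)^{k-1}a$ for $a\in\ff_k$.

\begin{definition}[Lie form]
  Let $\Forms$ be the quotient of the symmetric square
  $\mathrm{S}^2\ff$ by the span of the elements
  $[a,b]\cdot c-a\cdot[b,c]$, and denote the class of $a\cdot b$ by
  $\SP{a,b}$. The elements of the homogeneous component $\Forms_m$ are
  called \emph{Lie forms} of degree $m$. The cone of \emph{sums of
  squares} is
  \begin{equation}
    \Sigma_{2d}
    =
    \Big\{ \sum_a \SP{g_a,g_a} \;\Big|\; g_a\in\ff_d \Big\}
    \subseteq \Forms_{2d}.
  \end{equation}
\end{definition}

A linear functional on $\Forms_m$ is the same as an invariant symmetric
bilinear form $B$ on $\ff$ with $B(\ff_k,\ff_l)=0$ for $k+l\neq m$. If
$\mathfrak{g}$ is a real Lie algebra with an invariant inner product
$(\cdot,\cdot)$, then a Lie form can be evaluated at
$\xi\in\mathfrak{g}^n$ by
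$\SP{a,b}(\xi)=(a(\xi),b(\xi))$. On $\uu(N)$ we always use
$(\xi,\eta)=\Tr(\xi^*\eta)$.

\begin{lemma}
  \label{lem:LieForms}
  Let $d\geq1$.
  \begin{enumerate}
  \item Every $F\in\Forms_{2d}$ can be written as
    $F=\sum_{a=1}^m c_a\SP{\ell_a,\ell_a}$ with $c_a\in\R$ and
    $\ell_a\in\ff_d$.
  \item The cone $\Sigma_{2d}$ is closed.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $k\geq2$ the space $\ff_k$ is spanned by the brackets $[x_j,a]$
  with $a\in\ff_{k-1}$. The relation
  $\SP{[x_j,a],b}=-\SP{a,[x_j,b]}$ therefore allows us to move letters
  from one argument to the other until both have degree $d$.
  Polarization gives the first part.

  A non-zero $\ell\in\ff_d$ acts non-trivially by left multiplication
  on the quotient of $\C\SP{x}$ by the words of length greater than
  $d$. Hence it does not vanish identically on $M_N(\C)^n$ for a
  suitable $N$, and so it does not vanish identically on the real form
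  $\uu(N)^n$. Taking a finite direct sum we find a tuple $\xi$ of
  skew-Hermitian matrices for which $\ell\mapsto\|\ell(\xi)\|_2$ is a
  norm on $\ff_d$. Now $\Sigma_{2d}$ is the image of the cone of
  positive semidefinite elements $\sum_a g_a\cdot g_a$ of
  $\mathrm{S}^2\ff_d$, and such an element is bounded in terms of the
  value $\sum_a\|g_a(\xi)\|_2^2$ of its image at $\xi$. A convergent
  sequence in $\Sigma_{2d}$ thus has a bounded sequence of positive
  semidefinite preimages, and the second part follows.
\end{proof}

\subsection{Free Nilmanifolds and Their Line Bundles}
\label{subsec:Nilmanifolds}

For the facts on lattices used here see \cite[Chap.~II]{raghunathan}.
For $s\geq0$ let $\nn_s=\ff/\ff_{>s}$ and let $N_s$ be the simply
connected Lie group with this Lie algebra. The elements $\exp x_j$
generate a cocompact lattice $\Gamma_s\subset N_s$, the free nilpotent
group of class $s$. We set
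\begin{equation}
  M_s=\Gamma_s\backslash N_s,
\end{equation}
so that $M_0$ is a point and $M_1$ is a torus. All integrals over $M_s$
refer to the invariant probability measure. The left invariant vector
fields descend to $M_s$ and give a Lie algebra homomorphism
$b\mapsto V_b$ from $\ff$ to the vector fields on $M_s$, with kernel
$\ff_{>s}$. We abbreviate $V_j=V_{x_j}$. The flows of these vector
fields preserve the measure.

Now let $s\geq1$. The central subgroup $\exp\ff_s$ of $N_s$ meets
$\Gamma_s$ in a lattice. Hence $M_s\to M_{s-1}$ is a principal bundle
for a compact torus $Z_s$ with Lie algebra $\ff_s$, whose action
commutes with all $V_b$. We write the characters of $Z_s$ as
$\exp z\mapsto e^{\I\lambda(z)}$, with $\lambda$ in a lattice
$\L_s\subset\ff_s^*$. For $\lambda\in\L_s$ the functional
$\lambda/2\pi$ takes rational values on Lie monomials. The smooth
functions $u$ on $M_s$ with
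\begin{equation}
  u(q\exp z)=e^{\I\lambda(z)}u(q)
  \quad\text{for all } z\in\ff_s
\end{equation}
are the sections of a Hermitian line bundle $L_\lambda$ over $M_{s-1}$.
The $V_b$ act on these sections, and on them
\begin{equation}
  \label{eq:ActionOnSections}
  V_z=\I\lambda(z) \quad\text{for } z\in\ff_s,
  \qquad
  V_z=0 \quad\text{for } z\in\ff_{>s}.
\end{equation}

Let $\sigma\colon\nn_{s-1}\to\ff$ be the linear section with image
$\ff_{<s}$ and put
\begin{equation}
  \label{eq:Curvature}
  R(a,b)=[\sigma a,\sigma b]-\sigma[a,b]
  \quad\text{for } a,b\in\nn_{s-1}.
\end{equation}
If $a$ and $b$ are homogeneous of degrees $k$ and $l$, then $R(a,b)$
lies in $\ff_{k+l}$, and it vanishes for $k+l<s$. For
$\lambda\in\ff_s^*$, extended by zero to the other degrees, we define
\begin{equation}
  \omega_\lambda=\lambda\circ R\in\Lambda^2\nn_{s-1}^*
\end{equation}
and regard it also as a two-form on $M_{s-1}$. For $\lambda\in\L_s$ the
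operators $V_{\sigma a}$ define a unitary connection on $L_\lambda$,
which has curvature $\I\omega_\lambda$ by \eqref{eq:ActionOnSections}.
By linearity, $\omega_\lambda$ is closed under the Chevalley--Eilenberg
differential $\delta$ for every $\lambda\in\ff_s^*$. For $k\geq1$ we
set
\begin{equation}
  \kappa_k(\lambda)=[\omega_\lambda]^k\in\mathrm{H}^{2k}(\nn_{s-1}),
  \qquad
  W_k=\operatorname{span}\{\kappa_k(\lambda)\mid\lambda\in\ff_s^*\}.
\end{equation}
The space $W=\bigoplus_{k\geq1}W_k$ is finite-dimensional, and we write
$\kappa(\lambda)=(\kappa_k(\lambda))_{k\geq1}\in W$. The dependence on
$s$ will always be clear from the context.

\begin{definition}[Balanced measure]
  By a \emph{measure} on $\ff_s^*$ we mean a finitely supported
  function $\nu\colon\ff_s^*\to[0,\infty)$. We put
  $\kappa(\nu)=\sum_\lambda\nu(\lambda)\kappa(\lambda)$, with
  components $\kappa_k(\nu)$. The measure is \emph{balanced} if
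  $\kappa(\nu)=0$. It is \emph{integral} if it has integer values and
  is supported in $\L_s$.
\end{definition}

An integral measure determines the Hermitian vector bundle
$E_\nu=\bigoplus_\lambda L_\lambda^{\oplus\nu(\lambda)}$ over
$M_{s-1}$. The following consequence of two classical theorems is the
only topological input.

\begin{proposition}
  \label{prop:Trivial}
  If $\nu$ is integral and balanced, then $E_{m\nu}$ has a smooth
  unitary trivialization for some integer $m\geq1$.
\end{proposition}
\begin{proof}
  We may assume $\nu\neq0$. The Chern character of $E_\nu$ is
  represented by $\sum_\lambda\nu(\lambda)e^{-\omega_\lambda/2\pi}$, so
  it equals the rank $r$ of $E_\nu$. For a finite CW complex the Chern
  character is an isomorphism from $\mathrm{K}^0\otimes\Q$ onto the
  even rational cohomology \cite{atiyah.hirzebruch}. Thus $[E_\nu]-r$
  is a torsion element, and $E_{m\nu}$ is stably trivial for
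  arbitrarily large $m$. A stably trivial complex vector bundle whose
  rank is at least the dimension of the base is trivial
  \cite[Chap.~9, Sect.~1]{husemoller}. A continuous trivialization can
  be smoothed, and it can be made unitary by the Gram--Schmidt process.
\end{proof}

\section{From Bundles over Nilmanifolds to Matrices}
\label{sec:Models}

\subsection{Cancelling the Chern Character}

Throughout this subsection $s\geq1$ is fixed. We want to complete an
arbitrary measure to a balanced one. A possible obstruction would be a
characteristic number that has the same sign on all the bundles
$L_\lambda$. The next lemma rules this out.

\begin{lemma}
  \label{lem:NoPositiveClass}
  Let $k\geq1$ and let $c$ be a linear functional on $W_k$ such that
  $c(\kappa_k(\lambda))\geq0$ for all $\lambda\in\ff_s^*$. Then $c=0$.
\end{lemma}
\begin{proof}
  For $s=1$ we have $W_k=0$, so let $s\geq2$ and write $\nn=\nn_{s-1}$
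  and $M=M_{s-1}$. We give the dual of the degree $j$ part of $\nn$ the
  weight $j$. This induces a weight grading of $\Lambda^\bullet\nn^*$
  which is preserved by $\delta$, and $\omega_\lambda$ has weight $s$.
  We can therefore choose a linear functional $\tilde c$ on
  $\Lambda^{2k}\nn^*$ that vanishes on the image of $\delta$, vanishes
  in all weights different from $ks$, and satisfies
  $\tilde c(\omega_\lambda^k)=c(\kappa_k(\lambda))$ for all $\lambda$.

  Using the left invariant frame we view differential forms on $M$ as
  functions with values in $\Lambda^\bullet\nn^*$. Since
  $\int_M V_bu=0$ for all functions $u$, the formula for the exterior
  derivative gives $\int_M\D\beta=\delta\int_M\beta$ for every form
  $\beta$, where the integrals are taken componentwise. Consequently
  \begin{equation}
    \label{eq:NullIntegral}
    \int_M\tilde c\big((\D\alpha)^k\big)=0
  \end{equation}
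  for every one-form $\alpha$ on $M$.

  Let $h_1,\dots,h_n$ be real smooth functions on $M$. As $\ff$ is
  free, $x_j\mapsto V_j+h_j$ extends to a homomorphism
  $b\mapsto V_b+h_b$ into the first order differential operators, where
  \begin{equation}
    \label{eq:Cocycle}
    h_{[b,b']}=V_bh_{b'}-V_{b'}h_b.
  \end{equation}
  Define a one-form by $\alpha(V_{\sigma a})=h_{\sigma a}$ for
  $a\in\nn$. Then \eqref{eq:Curvature} and \eqref{eq:Cocycle} give
  \begin{equation*}
    \D\alpha(V_{\sigma a},V_{\sigma b})
    =h_{[\sigma a,\sigma b]}-h_{\sigma[a,b]}
    =h_{R(a,b)}.
  \end{equation*}
  Hence $\D\alpha$ has no components of weight less than $s$. Its
  component of weight $s$ at a point $q$ is $\omega_{\lambda(q)}$,
  where $\lambda(q)\in\ff_s^*$ is the functional $z\mapsto h_z(q)$. It
  follows that the integrand in \eqref{eq:NullIntegral} is the
  continuous non-negative function $c(\kappa_k(\lambda(q)))$, which
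  must vanish identically.

  Finally let $\lambda_0\in\L_s$. Choose a section $e$ of
  $L_{\lambda_0}$ of unit length near a point $q_0\in M$, and choose
  the $h_j$ such that $V_je=\I h_je$ near $q_0$. By \eqref{eq:Cocycle}
  and induction, $V_be=\I h_be$ near $q_0$ for all $b\in\ff$. Now
  \eqref{eq:ActionOnSections} shows that $\lambda(q_0)=\lambda_0$. Thus
  the polynomial $c\circ\kappa_k$ vanishes on the lattice $\L_s$, and
  therefore on $\ff_s^*$. Since the $\kappa_k(\lambda)$ span $W_k$, we
  get $c=0$.
\end{proof}

\begin{proposition}
  \label{prop:Balancing}
  Fix a norm on $W$.
  \begin{enumerate}
  \item There are a finite set $S\subset\L_s$ and a constant $C$ such
    that every $w\in W$ equals $\kappa(\nu)$ for a measure $\nu$
    supported in $S$ of total mass at most $C\|w\|$.
  \item For every integral measure $\nu$ there are an integer $m\geq1$
    and an integral measure $\nu'$ such that $m\nu+\nu'$ is balanced.
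  \end{enumerate}
\end{proposition}
\begin{proof}
  Suppose that a non-zero linear functional $c=(c_k)_{k\geq1}$ on $W$
  is non-negative on $\kappa(\L_s)$, and let $k$ be maximal with
  $c_k\neq0$. For $\lambda\in\L_s$ we have
  \begin{equation*}
    c_k(\kappa_k(\lambda))
    =\lim_{m\to\infty}m^{-k}c(\kappa(m\lambda))\geq0.
  \end{equation*}
  By homogeneity and continuity this inequality extends to all
  $\lambda\in\ff_s^*$, in contradiction to
  Lemma~\ref{lem:NoPositiveClass}. So the convex cone generated by
  $\kappa(\L_s)$ lies in no closed half-space and hence equals $W$.
  Writing the elements of a basis of $W$ and their negatives as
  elements of this cone proves the first part.

  In particular, $t_0\kappa(\nu)+\sum_it_i\kappa(\lambda_i)=0$ holds
  for suitable $\lambda_i\in\L_s$, with $t_0=1$ and $t_i>0$. After
  dividing the $k$-th component by $(2\pi)^k$, this is a homogeneous
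  linear system with rational coefficients for the unknowns $t_0,t_i$.
  Its rational solutions are dense in its real solutions. Therefore it
  has a solution in positive integers, which gives the second part.
\end{proof}

\subsection{Models and Their Energies}

For the rest of this section we fix a degree $d\geq1$, Lie polynomials
$\ell_1,\dots,\ell_m\in\ff_d$ and an exponent $1\leq p<\infty$.

\begin{definition}[Model]
  Let $0\leq s\leq d-1$. A \emph{model of level $s$} is a Hermitian
  vector bundle $E$ over $M_s$ together with operators
  $D=(D_1,\dots,D_n)$ on its smooth sections, which in local unitary
  frames have the form
  \begin{equation}
    \label{eq:Model}
    D_j=V_j+A_j
  \end{equation}
  with smooth skew-Hermitian matrix functions $A_j$. The model is
  \emph{untwisted} if $E$ has a global smooth unitary frame.
\end{definition}

For $\ell\in\ff_d$ we have $V_\ell=0$ on $M_s$. Hence $\ell(D)$ has
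order zero, i.e.\ it is a skew-Hermitian endomorphism of $E$.

\begin{definition}[Energy]
  The \emph{energy} of a model of level $s$ is the vector
  \begin{equation}
    \En(D)=\Big(\int_{M_s}\Tr|\ell_a(D)|^p\Big)_{a=1,\dots,m}\in\R^m.
  \end{equation}
  The closed convex cone generated by the energies of all untwisted
  models of level $s$ is denoted by $\Cone_s$.
\end{definition}

The energy is additive under direct sums. A model of level zero is just
a tuple $\xi\in\uu(N)^n$, with energy $(\|\ell_a(\xi)\|_p^p)_a$. So the
linear inequalities valid on $\Cone_0$ are exactly the dimension-free
linear inequalities between these quantities. The next proposition
shows that they persist on all levels.

\begin{proposition}
  \label{prop:Descent}
  One has $\Cone_s\subseteq\Cone_{s-1}$ for $1\leq s\leq d-1$.
\end{proposition}
\begin{proof}
  Let $D_j=V_j+A_j$ act on $C^\infty(M_s,\C^r)$. We first compress this
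  model along the fibres of $M_s\to M_{s-1}$ and then untwist the
  result.

  \emph{Step 1: compression.} Choose a basis of the lattice $\L_s$ and
  let $Q_N\subset\L_s$ be the set of points whose coordinates are at
  most $N$ in absolute value. Let $\Pi_N$ be the projection onto the
  sum of the $Z_s$-isotypic components with $\lambda\in Q_N$. Its image
  consists of the sections of
  \begin{equation*}
    E_N=\bigoplus_{\lambda\in Q_N}L_\lambda\otimes\C^r
    \longrightarrow M_{s-1}.
  \end{equation*}
  For $G\in C^\infty(M_s,M_r(\C))$ the compression
  $T_N(G)=\Pi_NG\Pi_N$ is a smooth endomorphism of $E_N$ of norm at
  most $\sup\|G\|$. Since $\Pi_N$ commutes with all $V_b$, we have
  \begin{equation}
    \label{eq:Covariance}
    [V_b,T_N(G)]=T_N(V_bG).
  \end{equation}
  The operators $D_j^N=V_j+T_N(A_j)$ form a model of level $s-1$ on
  $E_N$.

  By \eqref{eq:Covariance}, iterated commutators of the $D_j$ and of
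  the $D_j^N$ are expanded by the same rules. Induction on the degree
  thus yields, for each $b\in\ff$, a finite list of tuples
  $(G_1,\dots,G_t)$ of smooth matrix functions, independent of $N$,
  such that
  \begin{equation}
    \label{eq:Expansion}
    b(D)=V_b+\sum G_1\cdots G_t
    \quad\text{and}\quad
    b(D^N)=V_b+\sum T_N(G_1)\cdots T_N(G_t).
  \end{equation}
  For $b=\ell_a$ the term $V_b$ is absent, because $d>s$. In
  particular, the operator norm of $\ell_a(D^N)$ is bounded uniformly
  in $N$.

  \emph{Step 2: convergence of the energy.} This is the standard
  argument for Szeg\H{o}'s limit theorem, compare \cite{bedos}. Fix
  $y\in M_{s-1}$, identify the fibre over $y$ with $Z_s$, and consider
  all operators on this fibre. If $\widehat G(\mu)$ are the Fourier
  coefficients of $G$, then dominated convergence gives
  \begin{equation*}
    \|(1-\Pi_N)G\Pi_N\|_2^2
    =\sum_{\mu\in\L_s}\|\widehat G(\mu)\|_2^2\;
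    \#\{\lambda\in Q_N\mid\lambda+\mu\notin Q_N\}
    =o(|Q_N|).
  \end{equation*}
  From $T_N(GH)-T_N(G)T_N(H)=\Pi_NG(1-\Pi_N)H\Pi_N$ we get by induction
  \begin{equation*}
    \|T_N(G_1)\cdots T_N(G_t)-T_N(G_1\cdots G_t)\|_2=o(|Q_N|^{1/2}).
  \end{equation*}
  Moreover, $\Tr T_N(G)=|Q_N|\int_{Z_s}\Tr G$, and
  $|\Tr Y|\leq(r|Q_N|)^{1/2}\|Y\|_2$ for every endomorphism $Y$ of the
  fibre of $E_N$. Therefore
  \begin{equation*}
    \lim_{N\to\infty}\frac{1}{|Q_N|}\Tr\big(T_N(G_1)\cdots T_N(G_t)\big)
    =\int_{Z_s}\Tr(G_1\cdots G_t).
  \end{equation*}
  Together with \eqref{eq:Expansion} this shows that
  \begin{equation*}
    \lim_{N\to\infty}\frac{1}{|Q_N|}\Tr\varphi\big(-\I\ell_a(D^N)\big)
    =\int_{Z_s}\Tr\varphi\big(-\I\ell_a(D)\big)
  \end{equation*}
  for all polynomials $\varphi$. All spectra lie in a fixed compact
  interval, so by the Weierstrass theorem the same holds for
  $\varphi(t)=|t|^p$. Integrating over $y$ and using dominated
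  convergence once more, we obtain
  \begin{equation}
    \label{eq:EnergyLimit}
    \lim_{N\to\infty}|Q_N|^{-1}\En(D^N)=\En(D).
  \end{equation}

  \emph{Step 3: untwisting.} Fix $N$. By
  Propositions~\ref{prop:Balancing} and~\ref{prop:Trivial} there are an
  integer $k\geq1$ and an integral measure $\nu'$ on $\ff_s^*$ such
  that $E_N^{\oplus k}\oplus E_{\nu'}$ is trivial. We equip each copy
  of $E_N$ with $D^N$, and $E_{\nu'}$ with the operators $V_j$. The
  latter model has energy zero, by \eqref{eq:ActionOnSections} and
  $d>s$. The direct sum is thus an untwisted model of level $s-1$ with
  energy $k\,\En(D^N)$. Hence $\En(D^N)\in\Cone_{s-1}$, and
  \eqref{eq:EnergyLimit} gives $\En(D)\in\Cone_{s-1}$.
\end{proof}

\subsection{Realization of Measures by Matrices}

On the top level, the brackets of length $d$ can be prescribed. Indeed,
for $\lambda\in\L_d$ the bundle $L_\lambda$ with the operators $V_j$ is
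a model of level $d-1$ in which $\ell_a$ acts as the constant
$\I\lambda(\ell_a)$. This suggests defining the energy of a measure
$\nu$ on $\ff_d^*$ by
\begin{equation}
  \En(\nu)
  =\Big(\sum_\lambda\nu(\lambda)|\lambda(\ell_a)|^p\Big)_{a=1,\dots,m}.
\end{equation}
Let $\nu^t$ denote the image of $\nu$ under $\lambda\mapsto t\lambda$,
where $t\neq0$. Then
\begin{equation}
  \label{eq:Scaling}
  \En(\nu^t)=|t|^p\En(\nu)
  \quad\text{and}\quad
  \kappa_k(\nu^t)=t^k\kappa_k(\nu).
\end{equation}
Because these scaling laws differ, at most one component of $\kappa$
matters.

\begin{theorem}
  \label{thm:Realization}
  Let $\nu$ be a measure on $\ff_d^*$. If $p$ is an even integer,
  assume that $\kappa_p(\nu)=0$. Then $\En(\nu)\in\Cone_0$.
\end{theorem}
\begin{proof}
  We remove additional assumptions on $\nu$ one after another. If $\nu$
  is integral and balanced, then by Proposition~\ref{prop:Trivial} a
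  positive multiple of $\En(\nu)$ is the energy of an untwisted model
  of level $d-1$. Hence $\En(\nu)\in\Cone_{d-1}\subseteq\Cone_0$ by
  Proposition~\ref{prop:Descent}.

  Next let $\nu$ be balanced and supported in $\Q\L_d$. By
  \eqref{eq:Scaling} we may assume that it is supported in $\L_d$. As
  in the proof of Proposition~\ref{prop:Balancing}, it is then a limit
  of balanced measures with the same support and rational values. These
  are positive multiples of integral ones, so $\En(\nu)\in\Cone_0$.

  If $\nu$ is an arbitrary balanced measure, we move the points of its
  support to nearby points of $\Q\L_d$. The value of $\kappa$ on the
  new measure is small. By the first part of
  Proposition~\ref{prop:Balancing} it can be cancelled by adding a
  measure of small mass on the fixed finite set $S\subset\L_d$. The
  energies of the resulting balanced measures converge to $\En(\nu)$,
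  so again $\En(\nu)\in\Cone_0$.

  Finally let $\nu$ be as in the statement. Replacing it by
  $\frac12(\nu+\nu^{-1})$ preserves the energy and the hypothesis, and
  makes $\kappa_k(\nu)$ vanish for odd $k$. Thus the finite set $K$ of
  those $k$ with $\kappa_k(\nu)\neq0$ does not contain $p$. For
  $k\in K$, Proposition~\ref{prop:Balancing} provides a measure $\mu_k$
  with $\kappa_k(\mu_k)=-\kappa_k(\nu)$ and $\kappa_j(\mu_k)=0$ for
  $j\neq k$. For all $t_k>0$ the measure
  $\nu+\sum_{k\in K}t_k^{-k}\mu_k^{t_k}$ is balanced by
  \eqref{eq:Scaling}, and therefore
  \begin{equation*}
    \En(\nu)+\sum_{k\in K}t_k^{p-k}\En(\mu_k)\in\Cone_0.
  \end{equation*}
  Letting $t_k\to\infty$ for $k>p$ and $t_k\to0$ for $k<p$ finishes the
  proof.
\end{proof}

\section{Inequalities between Lie Polynomials}
\label{sec:Inequalities}

\subsection{Non-Negative Lie Forms}

We can now state the main result.

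\begin{theorem}
  \label{thm:Main}
  Let $F$ be a Lie form of degree $2d$ in $n$ variables. Then the
  following statements are equivalent:
  \begin{enumerate}
  \item One has $F(\xi)\geq0$ for all $N$ and all $\xi\in\uu(N)^n$.
  \item One has $F(\xi)\geq0$ for every real Lie algebra $\mathfrak{g}$
    with a positive definite invariant inner product and all
    $\xi\in\mathfrak{g}^n$.
  \item There are $g_1,\dots,g_r\in\ff_d$ with $r\leq\dim\ff_d$ such
    that $F=\sum_{a=1}^r\SP{g_a,g_a}$.
  \end{enumerate}
\end{theorem}

To apply Theorem~\ref{thm:Realization} with $p=2$, we have to show that
the one remaining obstruction vanishes. This is where the invariance of
the inner product enters.

\begin{lemma}
  \label{lem:ChernSimons}
  Let $B$ be a linear functional on $\Forms_{2d}$, viewed as an
  invariant symmetric bilinear form on $\ff$. Let $\nu$ be a measure on
  $\ff_d^*$ with
  \begin{equation}
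    \label{eq:Diagonalized}
    B(a,b)=\sum_\lambda\nu(\lambda)\lambda(a)\lambda(b)
    \quad\text{for all } a,b\in\ff_d.
  \end{equation}
  Then $\kappa_2(\nu)=0$.
\end{lemma}
\begin{proof}
  We use Section~\ref{subsec:Nilmanifolds} with $s=d$ and compute in
  the differential graded Lie algebra
  $\Lambda^\bullet\nn_{d-1}^*\otimes\ff$, where $\delta$ acts on the
  first factor. There \eqref{eq:Curvature} reads
  $R=\delta\sigma+\frac12[\sigma,\sigma]$. Since $B$ is invariant, the
  Jacobi identity gives $B([\sigma,\sigma]\wedge[\sigma,\sigma])=0$,
  and the Leibniz rule gives
  $\delta B(\sigma\wedge[\sigma,\sigma])
  =3B(\delta\sigma\wedge[\sigma,\sigma])$. This yields the identity of
  Chern and Simons \cite{chern.simons},
  \begin{equation}
    B(R\wedge R)
    =\delta\Big(B(\sigma\wedge\delta\sigma)
    +\frac13B(\sigma\wedge[\sigma,\sigma])\Big).
  \end{equation}
  The form $R$ takes values in $\ff_{\geq d}$, and $B(\ff_k,\ff_l)=0$
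  unless $k+l=2d$. So only the component of $R$ in $\ff_d$ contributes
  to the left hand side. By \eqref{eq:Diagonalized} this side equals
  $\sum_\lambda\nu(\lambda)\,\omega_\lambda\wedge\omega_\lambda$, which
  is therefore exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  Clearly the third statement implies the second, and the second
  implies the first. Assume the first statement, and write
  $F=\sum_{a=1}^mc_a\SP{\ell_a,\ell_a}$ with $\ell_a\in\ff_d$ as in
  Lemma~\ref{lem:LieForms}. Consider the cone $\Cone_0$ for these
  $\ell_a$ and $p=2$. The assumption says that the functional
  $v\mapsto\sum_ac_av_a$ is non-negative on the energies of all models
  of level zero, and hence on $\Cone_0$.

  Suppose that $F\notin\Sigma_{2d}$. As this cone is closed, there is a
  linear functional $B$ on $\Forms_{2d}$ that is non-negative on
  $\Sigma_{2d}$ and has $B(F)<0$. The corresponding bilinear form is
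  positive semidefinite on $\ff_d$, so it can be diagonalized as in
  \eqref{eq:Diagonalized}. Lemma~\ref{lem:ChernSimons} and
  Theorem~\ref{thm:Realization} give $\En(\nu)\in\Cone_0$, whence
  \begin{equation*}
    B(F)
    =\sum_ac_a\sum_\lambda\nu(\lambda)\lambda(\ell_a)^2
    =\sum_ac_a\En(\nu)_a
    \geq0.
  \end{equation*}
  This contradiction shows that $F\in\Sigma_{2d}$. Diagonalizing a
  positive semidefinite preimage of $F$ in $\mathrm{S}^2\ff_d$ gives
  the bound on $r$.
\end{proof}

In the language of the free associative algebra the theorem reads as
follows.

\begin{corollary}
  \label{cor:TracePositive}
  Let $f\in\R\SP{x}$ be a form of degree $2d$ which, modulo
  commutators, is a linear combination of products of two Lie
  polynomials. Then $f$ is trace-positive if and only if
  $f\sim\sum_{a=1}^rg_a^*g_a$ with $g_a\in\ff_d$ and
  $r\leq\dim\ff_d$.
\end{corollary}
\begin{proof}
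  Only necessity requires a proof. Since $ab\sim ba$ and
  $[a,b]c\sim a[b,c]$, the rule $\SP{a,b}\mapsto(-1)^{d-1}ab$ defines a
  linear map from $\Forms_{2d}$ to $\R\SP{x}/\!\sim$. It sends
  $\SP{g,g}$ to $g^*g$ for $g\in\ff_d$. By assumption, the class of $f$
  is the image of some $F=\sum_ac_a\SP{\ell_a,\ell_a}$ with
  $\ell_a\in\ff_d$. For a tuple $X$ of complex Hermitian matrices we
  have $\ell_a(\I X)=\I^d\ell_a(X)$ and thus
  \begin{equation*}
    F(\I X)=\sum_ac_a\|\ell_a(X)\|_2^2=\Tr f(X).
  \end{equation*}
  Viewed as operators on $\R^{2N}$, the $X_j$ are real symmetric
  matrices, and the trace of $f$ on them is $2F(\I X)$. If $f$ is
  trace-positive, then Theorem~\ref{thm:Main} therefore applies to $F$.
\end{proof}

\begin{remark}
  A decomposition \eqref{eq:Certificate} implies positivity under every
  tracial state. Hence, for the forms in
  Corollary~\ref{cor:TracePositive}, positivity on matrices and on
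  finite von Neumann algebras coincide, and for rational coefficients
  it is decidable. Both statements fail for general polynomials, see
  \cite{wang.zhi,msz}.
\end{remark}

\subsection{Quartics with Vanishing Abelianization}

To a symmetric bilinear form $K$ on $\Lambda^2\R^n$ we associate the
symmetric quartic form
\begin{equation}
  f_K=\sum_{j<k}\sum_{l<m}
  K(e_j\wedge e_k,e_l\wedge e_m)\,[x_j,x_k]^*[x_l,x_m].
\end{equation}
An alternating four-form $\Omega$ on $\R^n$ gives such a bilinear form
by $(\alpha,\beta)\mapsto\Omega(\alpha\wedge\beta)$. These are exactly
the $K$ with $K(u\wedge v,u\wedge v)=0$ for all $u,v\in\R^n$, because a
curvature tensor is determined by its sectional curvatures. One says
that $K$ has \emph{non-negative sectional curvature} if
$K(u\wedge v,u\wedge v)\geq0$ for all $u,v$, and \emph{strongly
non-negative curvature} if $K+\Omega$ is positive semidefinite for some
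four-form $\Omega$. The second condition implies the first. The
converse holds for $n\leq4$ by Thorpe \cite{thorpe} and fails for all
$n\geq5$ by Zoltek \cite{zoltek}, see also \cite{bkm}.

\begin{theorem}
  \label{thm:Quartics}
  Let $f\in\R\SP{x_1,\dots,x_n}$ be a symmetric quartic form with
  vanishing abelianization. Then $f\sim f_K$ for some $K$, and the
  following statements are equivalent:
  \begin{enumerate}
  \item The form $f$ is trace-positive.
  \item Modulo commutators, $f$ is a sum of at most $\binom n2$
    Hermitian squares of linear combinations of the $[x_j,x_k]$.
  \item The form $K$ has strongly non-negative curvature.
  \end{enumerate}
  Moreover, $f$ has non-negative trace on all tuples of real symmetric
  $2\times2$ matrices if and only if $K$ has non-negative sectional
  curvature. So these matrices suffice to test all such $f$ if and only
  if $n\leq4$.
\end{theorem}
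\begin{proof}
  For letters $a,b,c,e$ put $w=abce$ and $w'=abec$. Then
  \begin{equation*}
    [a,b][c,e]=abce-abec-bace+baec\sim(w+w^*)-(w'+w'^*).
  \end{equation*}
  After a cyclic rotation this applies to any two words of length four
  that differ by an adjacent transposition. Words with the same
  abelianization are connected by such transpositions. Now
  $f=\frac12(f+f^*)$ is a linear combination of differences
  $(w+w^*)-(w'+w'^*)$ where $w$ and $w'$ have the same abelianization.
  Hence $f\sim f_K$ for some $K$.

  The first two statements are equivalent by
  Corollary~\ref{cor:TracePositive} with $d=2$. Next, write real
  symmetric $2\times2$ matrices as $X_j=t_j+u_j\sigma_1+v_j\sigma_3$
  with the real Pauli matrices $\sigma_1,\sigma_3$. Then
  $[X_j,X_k]=(u_jv_k-u_kv_j)[\sigma_1,\sigma_3]$, and so
  \begin{equation}
    \label{eq:TwoByTwo}
    \Tr f_K(X)=8K(u\wedge v,u\wedge v).
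  \end{equation}
  The second statement says that $f_K\sim f_P$ with $P$ positive
  semidefinite. By \eqref{eq:TwoByTwo}, $P-K$ is then a four-form,
  which gives the third statement. Conversely, $f_\Omega\sim0$ for
  every four-form $\Omega$, since by the Jacobi identity
  \begin{equation*}
    [a,b][c,e]+[a,c][e,b]+[a,e][b,c]
    \sim a\big([b,[c,e]]+[c,[e,b]]+[e,[b,c]]\big)=0.
  \end{equation*}
  So the third statement implies the second. The remaining assertions
  follow from \eqref{eq:TwoByTwo} and the results of Thorpe and Zoltek.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:Quartics} settles \cite[Sect.~8, Question~2]{keren}
  in degree four, the degree singled out there. In degree six and
  higher, a form with vanishing abelianization need not be a
  combination of products of two Lie polynomials, and we make no claim
  about such forms. In particular, Keren's theorem on binary sextics is
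  not a special case of Corollary~\ref{cor:TracePositive}.
\end{remark}

\subsection{Estimates in Schatten Norms}

The invariance of the trace produces non-trivial estimates in the
Hilbert--Schmidt norm. For example, all complex square matrices $S,T$
of equal size satisfy
\begin{equation}
  \label{eq:Fuglede}
  \|[S^*,T]\|_2^2=\|[S,T]\|_2^2+\Tr\big([S^*,S][T^*,T]\big).
\end{equation}
For most other exponents Theorem~\ref{thm:Realization} has no
hypothesis, and consequently no such estimates exist.

\begin{corollary}
  \label{cor:Ornstein}
  Let $\ell_1,\dots,\ell_m\in\ff_d$ and $1\leq p<\infty$. Assume that
  $p$ is not an even integer, or that $2p>\dim\nn_{d-1}$. Then a
  constant $C$ with
  \begin{equation}
    \label{eq:Estimate}
    \|\ell_1(\xi)\|_p^p\leq C\sum_{a=2}^m\|\ell_a(\xi)\|_p^p
    \quad\text{for all } N \text{ and all } \xi\in\uu(N)^n
  \end{equation}
  exists if and only if $\ell_1$ is a linear combination of
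  $\ell_2,\dots,\ell_m$.
\end{corollary}
\begin{proof}
  Sufficiency follows from the triangle inequality. Conversely,
  \eqref{eq:Estimate} is a linear inequality valid on $\Cone_0$. Under
  either assumption on $p$, Theorem~\ref{thm:Realization} applies to
  the unit mass at any $\lambda\in\ff_d^*$. This gives
  $|\lambda(\ell_1)|^p\leq C\sum_{a\geq2}|\lambda(\ell_a)|^p$. So every
  functional that vanishes on $\ell_2,\dots,\ell_m$ vanishes on
  $\ell_1$.
\end{proof}

For normal $S$ and $1<p<\infty$ one has
$\|[S^*,T]\|_p\leq C_p\|[S,T]\|_p$, see \cite{abdessemed.davies}. Our
last result shows that this estimate admits a correction by the
self-commutators, as in \eqref{eq:Fuglede}, only for $p=2$.

\begin{corollary}
  Let $1\leq p<\infty$. A constant $C$ with
  \begin{equation}
    \label{eq:FugledeP}
    \|[S^*,T]\|_p
    \leq C\big(\|[S,T]\|_p+\|[S^*,S]\|_p+\|[T^*,T]\|_p\big)
  \end{equation}
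  for all $N$ and all $S,T\in M_N(\C)$ exists if and only if $p=2$.
\end{corollary}
\begin{proof}
  For $p=2$ the estimate follows from \eqref{eq:Fuglede}. For $p\neq2$
  write $S=\xi_1+\I\xi_2$ and $T=\xi_3+\I\xi_4$ with $\xi\in\uu(N)^4$,
  and put $\ell_{jk}=[\xi_j,\xi_k]$. Then
  \begin{align*}
    [S,T]&=(\ell_{13}-\ell_{24})+\I(\ell_{14}+\ell_{23}),
    & [S^*,S]&=-2\I\ell_{12},\\
    [S^*,T]&=-(\ell_{13}+\ell_{24})+\I(\ell_{23}-\ell_{14}),
    & [T^*,T]&=-2\I\ell_{34}.
  \end{align*}
  Taking the skew-Hermitian part does not increase the $p$-norm. So
  \eqref{eq:FugledeP} would bound $\ell_{13}+\ell_{24}$ in terms of
  $\ell_{13}-\ell_{24}$, $\ell_{14}+\ell_{23}$, $\ell_{12}$ and
  $\ell_{34}$. These five Lie polynomials are linearly independent.
  Since $\dim\nn_1=4$, Corollary~\ref{cor:Ornstein} applies to every
  $p\neq2$ and excludes such a bound.
\end{proof}

\end{document}
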